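\documentclass[12pt,a4paper,nofootinbib,prd]{revtex4}

\usepackage{amsmath}

\newcommand*{\Db}{\overline{D^0}}
\newcommand*{\DDbar}{$D^0$--$\overline{D^0}$}
\newcommand*{\re}{\mathop{\mathrm{Re}}}
\newcommand*{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Bounding \DDbar\ mixing\\*
  in the presence of arbitrary CP violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We bound the dispersive \DDbar\ mixing amplitude without any
  assumption on CP violation, in mixing or in decay, and without
  strong phase input. Two inequalities, valid to all orders in the
  mixing parameters, give $|M^D_{12}|\leq 4.6\times10^{-12}$~MeV at
  $95\%$ C.L. from published LHCb data. At leading order we prove that
  the largest $|M^D_{12}|$ compatible with the CP-averaged two-body
  observables is attained by a CP-conserving model, so that CP
  violation does not weaken the bound. The limit is thirteen times
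  stronger than that of Raz, which excluded CP violation in decay. It
  is about $20\%$ above the limits implied by current global fits, but
  it holds in a strictly larger class of models.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Mixing of neutral charm mesons is by now a measured
effect~\cite{binflip1,binflip2,Kpi,K3pi,ycp}. Heavy new particles
would contribute to it through the dispersive amplitude $M^D_{12}$,
and what the data say about this amplitude depends on which sources of
CP violation are admitted. This point was made by Raz~\cite{Raz}. He
allowed CP violation in mixing, though not in decay, and found
$|M^D_{12}|\leq6.2\times10^{-11}$~MeV, against $4.0\times10^{-11}$~MeV
with CP conserved and $2.3\times10^{-11}$~MeV if a strong phase is
also set to zero.

Today's global fits~\cite{UTfit,LHCbcomb} are far more precise, but
they still restrict the decay amplitudes. The Cabibbo-favoured (CF)
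and doubly-Cabibbo-suppressed (DCS) amplitudes are taken to conserve
CP.\footnote{Ref.~\cite{LHCbcomb} also gives a variant in which this
  is relaxed for the single mode $D^0\to K^+\pi^-$.} This is an
excellent approximation in the standard model and in most of its
extensions~\cite{BergmannNir}, though not in all~\cite{DAmbrosioGao}.
It is not established by null searches for rate asymmetries, since a
weak phase need not produce such an asymmetry. We therefore derive a
bound which holds for arbitrary decay amplitudes. To our knowledge it
is the first such bound.

New weak phases in decay were included in the mixing formalism in
refs.~\cite{KaganSokoloff,KaganSilvestrini}, and the effect of mixing
on the CF normalization mode was worked out in
ref.~\cite{PajeroMorello}. From the expansions in these works one can
read off that the curvature of a wrong-sign ratio measures the sum of
the squared dispersive and absorptive amplitudes, while a lifetime
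difference bounds the absorptive one from below. This is our starting
point. We add exact inequalities which apply to fitted coefficients, a
proof that the CP-conserving solution is extremal, and the resulting
limit.

Section~\ref{sec:formalism} sets up the notation and derives the
inequalities. The measurements are collected in
section~\ref{sec:data}. Section~\ref{sec:interp} contains the bound,
the proof of extremality and a comparison with the global fits, and
section~\ref{sec:concl} summarizes.

\section{Notation and formalism}
\label{sec:formalism}

We assume the usual evolution with a CPT-invariant $2\times2$
Hamiltonian $M-\frac i2\Gamma$, and measure the time $t$ in units of
the lifetime $1/\Gamma_D$. We define
\begin{equation}
  m=\frac{2M^{D*}_{12}}{\Gamma_D}\;,\qquad
  g=\frac{\Gamma^{D*}_{12}}{\Gamma_D}\;,\qquad
  h=g+im\;,\qquad k=g-im\;.
\end{equation}
The standard mixing parameters are $x_{12}=|m|$ and $y_{12}=|g|$, and
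the phases of $m$ and $g$ are arbitrary. We shall use
\begin{equation}
  \label{eq:SN}
  S\equiv\tfrac12\left(|h|^2+|k|^2\right)=x_{12}^2+y_{12}^2\;,\qquad
  N\equiv\re(hk^*)=y_{12}^2-x_{12}^2\;.
\end{equation}
In the basis $(D^0,\Db)$ the evolution operator is, up to a phase,
\begin{equation}
  e^{-t/2}\,e^{-Kt/2}\;,\qquad
  K=\begin{pmatrix}0&k^*\\ h&0\end{pmatrix}\;.
\end{equation}

By a channel we mean any set of final states $f$, such as a two-body
mode or a region of a multibody phase space. It enters only through
the positive semidefinite matrix
$E=\sum_f(A_f,\bar A_f)^\dagger(A_f,\bar A_f)$, where $A_f$ and
$\bar A_f$ are the $D^0$ and $\Db$ decay amplitudes. We impose no
relation between the amplitudes of conjugate channels. Write
\begin{equation}
  \label{eq:Et}
  e^{-K^\dagger t/2}\,E\,e^{-Kt/2}
  =\begin{pmatrix}a(t)&z(t)\\ z^*(t)&b(t)\end{pmatrix}\;,\qquad
  |z|^2\leq ab\;.
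\end{equation}
The decay rates of an initial $D^0$ and an initial $\Db$ into the
channel are $e^{-t}a(t)$ and $e^{-t}b(t)$. Differentiating
\eqref{eq:Et} gives
\begin{equation}
  \label{eq:first}
  \dot a=-\re(hz)\;,\qquad \dot b=-\re(kz)\;,\qquad
  \dot z=-\tfrac12\left(k^*a+h^*b\right)\;.
\end{equation}
The interference term $z$, which carries all the weak and strong
phases of the decay, drops out of the second derivatives:
\begin{equation}
  \label{eq:second}
  2\ddot a=Na+|h|^2b\;,\qquad 2\ddot b=|k|^2a+Nb\;.
\end{equation}
These equations are exact, and they are invariant under
$a\leftrightarrow b$, $h\leftrightarrow k$.

We need three consequences. The first concerns the untagged rate.
Since $h+k=2g$,
\begin{equation}
  \label{eq:untagged}
  |\dot a+\dot b|=2\,|\re(gz)|\leq2y_{12}\sqrt{ab}\leq y_{12}\,(a+b)\;.
\end{equation}
This is the familiar restriction on an effective lifetime, in a form
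which holds at every instant and for any CP violation.

The second concerns the logarithmic slope $\beta=\dot b/b$. With
$R=a/b$, eqs.~\eqref{eq:Et}--\eqref{eq:second} give
\begin{equation}
  \label{eq:beta}
  |\beta|\leq|k|\sqrt R\;,\qquad
  \dot\beta=\tfrac12\left(N+|k|^2R\right)-\beta^2\;.
\end{equation}

The third concerns the curvature of $R$. Differentiating
$\dot R=\dot a/b-R\beta$ and using \eqref{eq:second} and
\eqref{eq:beta}, we find that $N$ cancels:
\begin{equation}
  \ddot R=\tfrac12\left(|h|^2-R^2|k|^2\right)-2\dot R\beta\;.
\end{equation}
Let $v=\re(gz)/b$, so that $v^2\leq y_{12}^2R$. From \eqref{eq:first}
we have $\dot R+(1+R)\beta=-2v$, and therefore
\begin{equation}
  -\dot R\beta=\frac{(\dot R+v)^2-v^2}{1+R}\geq-y_{12}^2R\;.
\end{equation}
Hence, at all times,
\begin{equation}
  \label{eq:curv}
  \tfrac12\ddot R\;\geq\;\tfrac14\left(|h|^2-R^2|k|^2\right)-y_{12}^2R\;.
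\end{equation}

Experiments report fitted coefficients rather than derivatives, so we
next show that \eqref{eq:curv} is inherited by a fit. Divide the time
range into at least three disjoint bins, labelled in increasing order.
The ratio of yields in bin $j$ is $\langle R\rangle_j$, the average
over the accepted time distribution of the denominator. Fit these
numbers by least squares, with any weights $W_j>0$, to
$p_0+p_1\langle t\rangle_j+p_2\langle t^2\rangle_j$. Let $D_{ijl}[F]$
be the determinant with rows $(1,\langle t\rangle,\langle F\rangle)$
taken in bins $i<j<l$. Cramer's rule and the Cauchy--Binet identity
give Jacobi's classical formula for the solution,
\begin{equation}
  \label{eq:jacobi}
  p_2=\frac{\sum_{i<j<l}W_iW_jW_l\,D_{ijl}[t^2]\,D_{ijl}[R]}
  {\sum_{i<j<l}W_iW_jW_l\,D_{ijl}[t^2]^2}\;.
\end{equation}
By multilinearity, $D_{ijl}[F]$ is an average over $t_1<t_2<t_3$ of
the positive factor $(t_2-t_1)(t_3-t_1)(t_3-t_2)$ times the second
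divided difference of $F$. That difference equals $\frac12\ddot F$ at
some intermediate point. Thus $D_{ijl}[t^2]>0$ and
$D_{ijl}[R]\geq D_{ijl}[t^2]\,\min\frac12\ddot R$, so that
\begin{equation}
  \label{eq:fit}
  p_2\geq\min_t\tfrac12\ddot R(t)\;.
\end{equation}
If several channels are fitted with separate $p_0,p_1$ and a common
$p_2$, the result is a convex combination of the individual $p_2$, and
\eqref{eq:fit} holds with the minimum taken over the channels too. The
same argument with $2\times2$ determinants shows that a fitted slope
lies between the extreme values of the local slope.

We now apply this to the measured ratios. Label the channels
$K^+\pi^-$ and $K^-\pi^+$ by $+$ and $-$. The wrong-sign ratios
$R^+=a_+/b_+$ and $R^-=b_-/a_-$ are fitted to
\begin{equation}
  \label{eq:param}
  R^\pm(t)=r_\pm^2+r_\pm(c\pm\Delta c)\,t+(c'\pm\Delta c')\,t^2\;,\qquad
  r_\pm^2=r^2(1\pm A_D)\;.
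\end{equation}
The only property of the decays that we use is that these ratios are
small, as observed: $R^\pm(t)\leq R_*$ up to the end of the time
range. Equations~\eqref{eq:curv} and \eqref{eq:fit} bound
$c'+\Delta c'$ from below, and their images under $h\leftrightarrow k$
bound $c'-\Delta c'$. The sum of the two is our first inequality:
\begin{equation}
  \label{eq:A}
  (1-R_*^2)\,S-4R_*\,y_{12}^2\;\leq\;4c'\;.
\end{equation}
Coherence was not used, so \eqref{eq:A} also holds for
$K^\pm\pi^\mp\pi^+\pi^-$ in any region of phase space.

The second observable is $Y\equiv y_{CP}-y_{CP}^{K\pi}$. It is minus
the fitted slope, for $t\leq T$, of the logarithm of
$\rho=(a_f+b_f)/(b_++a_-)$, with $f=K^+K^-$ or $\pi^+\pi^-$. Locally,
\begin{equation}
  \label{eq:rho}
  -\frac{\dot\rho}{\rho}=-\frac{\dot a_f+\dot b_f}{a_f+b_f}
  +\frac{1+\epsilon}{2}\,\beta_++\frac{1-\epsilon}{2}\,\beta_-\;,
\end{equation}
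where $\beta_+=\dot b_+/b_+$, $\beta_-=\dot a_-/a_-$, and
$\epsilon=(b_+-a_-)/(b_++a_-)$ is the asymmetry of the right-sign
yields. The first term is at most $y_{12}$ by \eqref{eq:untagged}.
Since $|h|^2,|k|^2\leq2S$, eq.~\eqref{eq:beta} and its image give
\begin{equation}
  \beta_+(0)\leq|k|\,r_+\;,\qquad \beta_-(0)\leq|h|\,r_-\;,\qquad
  \dot\beta_\pm\leq\tfrac12\left(N+2R_*S\right)\;.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
  \frac{1+\epsilon}{2}\,|k|\,r_++\frac{1-\epsilon}{2}\,|h|\,r_-
  \leq r\sqrt{1+\epsilon^2+2\epsilon A_D}\;\sqrt S\leq r_*\sqrt S\;,
\end{equation}
where $r_*$ is any upper bound on $r\sqrt{1+\epsilon^2+2\epsilon A_D}$.
Collecting the terms, we obtain our second inequality:
\begin{equation}
  \label{eq:B}
  Y\;\leq\;y_{12}+r_*\sqrt S+\frac T2\,\max\left(0,\,N+2R_*S\right)\;.
\end{equation}
It holds for each $f$, and hence for their average. Neither
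\eqref{eq:A} nor \eqref{eq:B} involves an expansion in a mixing
parameter or in a CP-violating quantity.

\section{Experimental data on \DDbar\ mixing}
\label{sec:data}

We use the LHCb measurements listed in table~\ref{tab:data}. Both
wrong-sign analyses leave all coefficients free for each flavour, so
no CP symmetry is built into them. The $K\pi$ entries are the
combination of the Run~1 and Run~2 prompt samples.
\begin{table}
  \caption{Experimental input. Where two errors are given, they are
    statistical and systematic.}
  \label{tab:data}
  \begin{ruledtabular}
    \begin{tabular}{l l c}
      Mode & Observable & Value\\
      \hline
      $K\pi$~\cite{Kpi} & $r^2$ & $(342.7\pm1.9)\times10^{-5}$\\
       & $c$ & $(52.8\pm3.3)\times10^{-4}$\\
       & $c'$ & $(12.0\pm3.5)\times10^{-6}$\\
       & $A_D$ & $(-6.6\pm5.7)\times10^{-3}$\\
       & $\Delta c$ & $(2.0\pm3.4)\times10^{-4}$\\
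       & $\Delta c'$ & $(-0.7\pm3.6)\times10^{-6}$\\
      $K3\pi$~\cite{K3pi} & $4(c'+\Delta c')$ & $(6.1\pm4.2\pm1.3)\times10^{-5}$\\
       & $4(c'-\Delta c')$ & $(6.8\pm4.2\pm1.3)\times10^{-5}$\\
      $K^+K^-,\ \pi^+\pi^-$~\cite{ycp} & $Y$ & $(6.96\pm0.26\pm0.13)\times10^{-3}$\\
    \end{tabular}
  \end{ruledtabular}
\end{table}

The $K\pi$ mode gives $4c'=(48.0\pm14.0)\times10^{-6}$. For $K3\pi$ we
treat the statistical errors of the two flavours as independent and
the systematic errors as fully correlated, which gives
$4c'=(64.5\pm32.4)\times10^{-6}$. Both values obey \eqref{eq:A}, and
so does their weighted average. Our input is thus
\begin{equation}
  \label{eq:input}
  4c'=(50.6\pm12.9)\times10^{-6}\;,\qquad Y=(6.96\pm0.29)\times10^{-3}\;.
\end{equation}
We take the errors to be Gaussian, and neglect correlations between
the three analyses.

The samples are populated up to about eight lifetimes. At $t=8$ the
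fitted CP-averaged ratio is $6.7\times10^{-3}$ for $K\pi$, and at most
$7.3\times10^{-3}$ in the four $K3\pi$ regions. We set
\begin{equation}
  \label{eq:consts}
  T=8\;,\qquad R_*=0.01\;,\qquad r_*=0.059\;.
\end{equation}
The value of $r_*$ covers a $2\sigma$ upward shift of $r$ together
with $|\epsilon|,|A_D|\leq0.03$.

The published fits merge subsamples and contain nuisance parameters,
and we identify their results with the idealized fits of
section~\ref{sec:formalism}. Any unbiased fit returns the coefficients
of an exact parabola or exponential, so this identification concerns
only the small terms proportional to $R_*$ and $T$.\footnote{Errors in
  the flavour normalization, including CP violation in a calibration
  mode, multiply $R^\pm$ by $1\pm(\eta_0+\eta_1t)$. They affect the
  CP-averaged $c'$ only through products of two asymmetries. For
  $|\eta_0|\leq10^{-2}$ and $|\eta_1|\leq10^{-3}$ the shift in the
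  $K\pi$ coefficient is below $2\times10^{-7}$. Likewise, a production
  asymmetry enters $Y$ only multiplied by the slope of a CP asymmetry,
  measured to be of order $10^{-4}$~\cite{DeltaY}.}

\section{Interpretation of the experimental data}
\label{sec:interp}

We first eliminate $y_{12}$ between \eqref{eq:A} and \eqref{eq:B}. In
the next four equations, $x\equiv x_{12}$, $y\equiv y_{12}$ and $Y$
are in units of $10^{-3}$, and $c'$ and $S$ are in units of $10^{-6}$.
Inserting \eqref{eq:consts}, and using $\sqrt S\leq S/17.2+4.3$, we
have
\begin{align}
  4c'&\geq0.9999\,x^2+0.9599\,y^2\;,\\
  Y&\leq y+0.2537+0.003431\,(x^2+y^2)
  +0.004\,\max\left(0,\,1.02\,y^2-0.98\,x^2\right)\;.
\end{align}
Consider the combination $Z=4c'-11\,Y$. Any positive coefficient of
$Y$ gives a valid bound, and $11$ is close to the best one. The two
branches of the maximum give
\begin{equation}
  Z\geq\min\left(1.005\,x^2+0.877\,y^2,\;\;0.962\,x^2+0.922\,y^2\right)
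  -11\,y-2.791\;.
\end{equation}
Minimizing each branch over $y$, we find that every model satisfies
\begin{equation}
  \label{eq:Z}
  Z\geq\min\left(1.005\,x^2-37.3,\;\;0.962\,x^2-35.6\right)\;.
\end{equation}

The statistic $Z$ is linear in the data, so it is Gaussian. From
\eqref{eq:input}, $Z=-26.0\pm13.2$, and the one-sided $95\%$ C.L.
limit is $Z\leq-4.2$. Since \eqref{eq:Z} holds for all values of the
remaining parameters, the limit that it induces on $x_{12}$ has at
least this coverage, and no prior is needed. We obtain
$x_{12}\leq5.74\times10^{-3}$. With
$\Gamma_D=1.604\times10^{-9}$~MeV, corresponding to a lifetime of
$410.3$~fs~\cite{PDG}, this is
\begin{equation}
  \label{eq:main}
  \left|M^D_{12}\right|\leq4.6\times10^{-12}\;\text{MeV}\qquad
  (95\%\ \text{C.L.})\;.
\end{equation}

The result is stable. Omitting the $K3\pi$ data gives
$x_{12}\leq5.7\times10^{-3}$. Doubling $R_*$ gives $5.9\times10^{-3}$,
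and setting $R_*=T=0$ gives $5.6\times10^{-3}$. The data have
fluctuated mildly in our favour. For the central values of
ref.~\cite{LHCbcomb} one expects $Z\approx-17$, which is $0.7\sigma$
above the measurement and would give $6.5\times10^{-3}$.

Next we ask how much would be gained by assuming CP conservation. We
show that nothing is gained from the four CP-averaged observables
$r$, $c$, $c'$ and $Y$. For this argument we drop the terms of
relative order $R_*$ and $T\sqrt S$, and set the small asymmetries
$A_D$ and $\epsilon$ to zero. All phases remain arbitrary, as does the
rate asymmetry in $f$. At this order $S=4c'$.

Define $\zeta_+=-z_+/(rb_+)$ and $\zeta_-=-z_-/(ra_-)$ at $t=0$, and
let
\begin{equation}
  e=\tfrac12(\zeta_++\zeta_-)\;,\qquad o=\tfrac12(\zeta_+-\zeta_-)\;.
\end{equation}
Positivity gives $|\zeta_\pm|\leq1$, and hence $|e|^2+|o|^2\leq1$.
From \eqref{eq:first}, \eqref{eq:untagged} and \eqref{eq:rho},
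\begin{align}
  c&=\tfrac12\re\left(h\zeta_++k\zeta_-\right)=\re(ge)-\im(mo)\;,
  \label{eq:c}\\
  Y&\leq y_{12}+\tfrac r2\re\left(k\zeta_++h\zeta_-\right)
  =y_{12}+r\left[2\re(ge)-c\right]\;.
  \label{eq:Y}
\end{align}
Introduce angles $\alpha\in[0,\pi/2]$ and $\chi,\theta\in[0,\pi]$ by
\begin{equation}
  x_{12}=\sqrt S\sin\alpha\;,\quad y_{12}=\sqrt S\cos\alpha\;,\quad
  c=\sqrt S\cos\chi\;,\quad \re(ge)=y_{12}\cos\theta\;.
\end{equation}
The angle $\chi$ is fixed by the data. Since $|e|\geq|\cos\theta|$, we
have $|o|\leq\sin\theta$, and \eqref{eq:c} implies
$|c-y_{12}\cos\theta|\leq x_{12}\sin\theta$. Equivalently,
\begin{equation}
  \cos(\theta+\alpha)\leq\cos\chi\leq\cos(\theta-\alpha)\;.
\end{equation}
The left inequality requires $\theta\geq\chi-\alpha$, and the right
one requires $\theta\geq\alpha-\chi$. Thus
$\cos\theta\leq\cos(\chi-\alpha)$, and \eqref{eq:Y} becomes
\begin{equation}
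  \label{eq:sharp}
  Y\leq F(\alpha)\equiv\sqrt{4c'}\,
  \left[\cos\alpha+r\cos(2\alpha-\chi)\right]\;.
\end{equation}

For every $\alpha$ there is a CP-conserving model which saturates
\eqref{eq:sharp}. Take $m=x_{12}$ and $g=y_{12}$ real, let $f$ be
CP even with $a_f=b_f=z_f$, and set $\zeta_\pm=e^{\pm i\delta}$ with
the strong phase $\delta=\chi-\alpha$. Then
\begin{equation}
  c=y_{12}\cos\delta-x_{12}\sin\delta=\sqrt S\cos\chi\;,\qquad
  Y=y_{12}+r\left(y_{12}\cos\delta+x_{12}\sin\delta\right)=F(\alpha)\;.
\end{equation}
Now $F$ is continuous, and $F(\pi/2)=-rc<Y$ because $c$ and $Y$ are
positive. The largest angle $\alpha_*$ allowed by \eqref{eq:sharp}
therefore satisfies $F(\alpha_*)=Y$. It follows that
\begin{equation}
  \label{eq:extremal}
  \max_{\text{all models}}x_{12}
  =\max_{\text{CP-conserving models}}x_{12}
  =\sqrt{4c'}\,\sin\alpha_*\;,
\end{equation}
where both maxima are taken at the same $r$, $c$, $c'$ and $Y$.

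So \eqref{eq:sharp} is the optimal constraint from these observables,
and CP violation of any kind can only lower the value of $|M^D_{12}|$
that they imply. The weakening found in ref.~\cite{Raz} on admitting
CP violation has no counterpart when the data are expressed through
them. At this order, \eqref{eq:B} differs from the optimal constraint
only in replacing $r\cos(2\alpha-\chi)$ by $r_*$.

Last, we compare with the global fits. They find
$x_{12}=(4.01\pm0.43)\times10^{-3}$~\cite{UTfit} and
$x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3}$~\cite{LHCbcomb}. The
corresponding limits are shown in table~\ref{tab:compare}. They are
lower than ours, and we do not improve on them within the class of
models for which they were derived.
\begin{table}
  \caption{Upper limits at $95\%$ C.L. The two global-fit entries are
    our one-sided Gaussian conversions of the published results.}
  \label{tab:compare}
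  \begin{ruledtabular}
    \begin{tabular}{l l c}
      Analysis & CP conservation assumed in & $|M^D_{12}|$ [$10^{-12}$ MeV]\\
      \hline
      Raz~\cite{Raz} & all decays & $62$\\
      Betti et al.~\cite{UTfit} & CF and DCS decays & $3.8$\\
      LHCb~\cite{LHCbcomb} & CF and DCS decays & $3.9$\\
      This work & no process & $4.6$\\
    \end{tabular}
  \end{ruledtabular}
\end{table}

Their precision on $x_{12}$ comes mainly from terms linear in $t$ in
$D^0\to K_S\pi^+\pi^-$~\cite{binflip0,binflip1,binflip2}, calibrated
with correlated charm pairs. The following example shows that this
inference does depend on the assumption about the decays. Start from a
CP-conserving model with real $m=m_0$ and $g=g_0$, and write
$z=z_1+iz_2$ in each channel at $t=0$. Conjugate channels have
opposite $z_2$. Keep $a$ and $b$ fixed, and replace
\begin{equation}
  \label{eq:deform}
  m=\frac{m_0}{\cos\varphi}\;,\qquad
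  g=\frac{g_0\,e^{i\varphi}}{\cos\varphi}\;,\qquad
  z=z_1+iz_2\,e^{-i\varphi}\;.
\end{equation}
Then $\re(gz)=g_0z_1$ and $\im(mz)=m_0z_2$ for every $\varphi$. By
\eqref{eq:first}, the constant and linear terms of both tagged rates
are unchanged, so they show no CP asymmetry.

The yield of a C-odd pair decaying into two channels is proportional,
at leading order, to $ab'+ba'-2\re(zz'^*)$, and now
\begin{equation}
  \re(zz'^*)=z_1z_1'+z_2z_2'+(z_1z_2'+z_2z_1')\sin\varphi\;.
\end{equation}
The last term cancels when the conjugate pair of channels is added.
The CP-averaged calibration is therefore unchanged as well, although
$|M^D_{12}|$ has grown by $1/\cos\varphi$.

The replacement respects positivity if
$z_1^2+z_2^2+2|z_1z_2\sin\varphi|\leq ab$. This holds for all
$\varphi$ in CP eigenstates, and for a finite range of $\varphi$ in
any phase-space region which is not fully coherent. Channels outside
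the analysis must supply the change in $\Gamma^D_{12}$. The example is
not meant as a realistic model. It shows that these linear terms
measure $x_{12}\cos\varphi$ rather than $x_{12}$. The curvature in
\eqref{eq:A} has no such blind direction.

\section{Conclusions}
\label{sec:concl}

We have bounded the dispersive \DDbar\ mixing amplitude using only
CPT-invariant two-state evolution and measured decay-time
distributions. For arbitrary weak and strong phases in the mixing and
decay amplitudes,
\begin{equation}
  \left|M^D_{12}\right|\leq4.6\times10^{-12}\;\text{MeV}\qquad
  (95\%\ \text{C.L.})\;.
\end{equation}
The factor of thirteen relative to ref.~\cite{Raz} is due to newer
data. The inequalities \eqref{eq:A} and \eqref{eq:B} are what remove
the assumption on the decays, and \eqref{eq:extremal} shows that, for
the CP-averaged two-body observables, removing it costs nothing at
leading order.

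For a model in which CF and DCS decays conserve CP, the global fits
remain the better constraint, by about $20\%$. For a model with new
weak phases in these decays, eq.~\eqref{eq:main} applies with no need
to compute any decay amplitude. Its precision is set almost entirely
by the curvature $c'$, so it will improve directly with larger
wrong-sign samples.

\end{document}
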